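\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lt}{\widetilde{L}}

\title[Perturbed random walks with a dominant perturbation]{Tails of perturbed random walks and perpetuities with a dominant perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the tail of the supremum of a perturbed random walk to be equivalent to the expected number of exceedances. No regular variation, Cram\'er condition or independence of steps and perturbations is assumed. The sufficiency extends to perpetuities and related recursions.

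In the critical Cram\'er case we characterize the perturbations for which the first order formula of Damek and Ko{\l}odziejek holds. We also find the exact asymptotics of their second order error term, and prove that their assumptions on the step at second order are necessary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Renewal theorems}
Let $(A,B)$ be a random vector with $A\geq0$ and $\P(A>1)>0$. For $\a>0$ put
\[
L(x)=x^\a\P(B>x),\qquad \Lt(x)=\int_0^x\frac{L(t)}{t}\dd t=\frac1\a\E\min\{B_+,x\}^\a .
\]
If $\E A^\a=1$, then $\P(Z\in\cdot)=\E A^\a\Ind_{\log A\in\cdot}$ is a probability law with mean $\rho=\E A^\a\log A>0$. Let $H$ be its renewal measure. Recursions driven by $(A,B)$ lead to the integral
\begin{equation}\label{gamma}
\gamma(x)=\int_\R L(xe^{-z})H(\dd z),
\end{equation}
which lies outside the scope of the Key Renewal Theorem when $\E B_+^\a=\infty$.

For $\rho<\infty$ and slowly varying $L$, Damek and Ko{\l}odziejek \cite{DK18} proved that $\gamma(x)\sim\Lt(x)/\rho$. They also showed that the error is $O(L(x))$ if $Z$ is strongly non-lattice and has an exponential moment. We prove that, for non-arithmetic $Z$, the first relation holds \emph{if and only if} $\Lt$ is slowly varying (Theorem \ref{ren1}). Under their second set of assumptions we show that the error is equivalent to $L(x)\E Z^2/(2\rho^2)$ (Theorem \ref{ren2}).

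\subsection{Supremum of a perturbed random walk}
Let $(A_n,B_n)_{n\geq1}$ be i.i.d.\ copies of $(A,B)$, let $\Pi_0=1$, $\Pi_n=A_1\cdots A_n$, and
\[
R=\sup_{n\geq1}\Pi_{n-1}B_n .
\]
Suppose that $\E A^\a=1$, $\rho<\infty$ and $Z$ is non-arithmetic. If $\E B_+^\a<\infty$, then $x^\a\P(R>x)$ converges \cite{Gol91}. The main theorem of \cite{DK18} treats slowly varying $L$ with $\E B_+^\a=\infty$. Its first part gives
\begin{equation}\label{DK1}
x^\a\P(R>x)\sim\Lt(x)/\rho,
\end{equation}
provided that
\begin{equation}\label{mixed}
\E A^\eta B_+^{\a-\eta}<\infty\quad\text{for some }\eta\in(0,\a).
\end{equation}
Its second part assumes that $\E A^{\a+\eps}<\infty$ and that $Z$ is strongly non-lattice, and gives
\begin{equation}\label{DK2}
x^\a\P(R>x)=\frac{\Lt(x)}{\rho}-\frac{\E\min\{AR,B\}_+^\a}{\a\rho}+O(L(x)).
\end{equation}

We determine which of these assumptions are needed. Let
\[
G(x)=\sum_{n\geq1}\P(\Pi_{n-1}B_n>x),\qquad G_1(x)=\sum_{n\geq0}\P(\Pi_n>x).
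\]
Whenever both series converge and $\P(A>0,B>0)>0$, we have (Theorem \ref{main})
\[
\P(R>x)\sim G(x)\quad\Longleftrightarrow\quad G_1(x)=o(G(x)).
\]
If $\E A^\a=1$ and $\rho<\infty$, the condition on the right is just $\E B_+^\a=\infty$. Together with Goldie's theorem, this gives the tail of $R$ in the non-arithmetic Cram\'er case for every $B$ that makes $R$ finite. In particular, \eqref{mixed} can be dropped, and \eqref{DK1} holds exactly when $\Lt$ is slowly varying (Theorem \ref{first}).

At second order, we show that the term $O(L(x))$ in \eqref{DK2} equals
\[
\Big(\frac{\E A^\a\log^2A}{2\rho^2}+o(1)\Big)L(x)
\]
(Theorem \ref{second}). Here the assumptions on $A$ cannot be relaxed. If either of them fails, then \eqref{DK2} fails for some $B$ independent of $A$ (Theorem \ref{nec}).

\subsection{Perpetuities and other recursions}
Theorems \ref{main}, \ref{first} and \ref{second} also treat a class of equations $X\stackrel d=\Psi(X)$. It contains $\Psi(y)=Ay+B$ and the Lipschitz maps for which \eqref{DK1} was conjectured in \cite{DK18}.

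The closest earlier work is the sequel \cite{DK20}. There \eqref{DK1} is proved for affine and nearly affine maps, assuming that $L$ is slowly varying, that \eqref{mixed} holds with some $\eta\leq1$, and that $B_-$ has all moments of order below $\a$. For affine maps, \cite{DK20} also gives an expansion with error $O(L(x))+o(1)$, under a H\"older condition on $H$. We remove that condition and the term $o(1)$, and we compute the coefficient of $L(x)$.

Other regimes have been studied under distributional assumptions. See \cite{Gre94,Ara06,Palm07} for $\E A^\a<1$ with regularly varying $B$, \cite{Palm07,Dy16,Kor16} for subexponential logarithms, and \cite{Kev16} for $\rho=\infty$ with light $B$.

We use Goldie's telescoping argument \cite{Gol91}, the separation of the contribution of $B$ from \cite{DK18}, and smoothed indicators as in \cite{DK20}. Restricting the previous state to a bounded set is a standard device in one-big-jump estimates, see e.g.\ \cite{Kor16}. What replaces the moment and regularity assumptions is the supermartingale bound of Lemma \ref{exc}, used through Lemma \ref{small}.

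\section{Preliminaries}

Limits are taken as $x\to\infty$ unless stated otherwise. The letter $c$ denotes positive constants that may change from line to line. Subscripts show their dependence on auxiliary parameters.

\subsection{Regular variation}
Let $R(\beta)$ be the class of regularly varying functions of index $\beta$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT89}. The last one states that $x^\a\int_x^\infty s^{-\a-1}\ell(s)\dd s\sim\ell(x)/\a$ for $\ell\in R(0)$. Note also that
\begin{equation}\label{sv}
\Lt\in R(0)\quad\Longleftrightarrow\quad L(x)=o(\Lt(x)).
\end{equation}
Indeed, $\Lt(x)-\Lt(x/2)\geq2^{-\a}L(x)\log 2$, while $L/\Lt$ is the derivative of $\log\Lt$ with respect to $\log x$.

\subsection{Renewal theory}
Let $U=\sum_{n\geq0}\P(\log\Pi_n\in\cdot)$, a measure on $\R$, and for $y\in\R$ put
\[
u(y)=\sum_{n\geq0}\P(y\Pi_n>1),\qquad \pi(y)=\P(y\Pi_n>1\text{ for some }n\geq 0).
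\]
For a random variable or constant $W$ write $G_W(x)=\E u(W/x)$, $x>0$. Thus $G=G_B$. Throughout the paper we assume:
\begin{itemize}
\item[(A-0)] $A\geq0$, $\P(A>1)>0$ and $u$ is finite,
\item[(B-0)] $\P(B>0)>0$ and $G$ is finite.
\end{itemize}
Then $\pi>0$ on $(0,\infty)$. By the Borel--Cantelli lemma, $\Pi_n\to0$ and $R<\infty$ a.s. The strong Markov property at the first visit to $(t,t+a]$ gives
\begin{equation}\label{Uloc}
U((t,t+a])\leq U([-a,a])\,\pi(e^{-t}).
\end{equation}
Consequently,
\begin{equation}\label{ulog}
u(\lambda y)\leq u(y)+c(1+\log\lambda),\qquad\lambda\geq1.
\end{equation}
So $G_W$ is finite everywhere if it is finite at one point, and this is the case when $\E\log_+W<\infty$.

Call a nonincreasing $F\colon(0,\infty)\to[0,\infty)$ \emph{excessive} if $\E F(x/A)\leq F(x)$ for all $x>0$, where $F(\infty)=0$. Since $u(y)=\Ind_{y>1}+\E u(Ay)$, every finite $G_W$ is excessive, and $G_A\leq G_1$.

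\begin{lemma}\label{exc}
If $F$ is excessive, then $\pi(w/x)F(w)\leq F(x)$ for all $w,x>0$. In particular, $F(x/\lambda)\leq F(x)/\pi(1/\lambda)$ for $\lambda>0$.
\end{lemma}
\begin{proof}
The sequence $F(x/\Pi_n)$ is a nonnegative supermartingale started at $F(x)$. It is at least $F(w)$ whenever $w\Pi_n>x$. Apply the maximal inequality.
\end{proof}

It follows that for $W,W'\geq0$ and $\lambda,\lambda'>0$,
\begin{equation}\label{sum}
G_{\lambda W+\lambda'W'}\leq G_{2\lambda W}+G_{2\lambda'W'}\leq c_{\lambda,\lambda'}(G_W+G_{W'}).
\end{equation}

The next conditions are assumed only where stated:
\begin{itemize}
\item[(A-1)] the law of $\log A$ given $A>0$ is non-arithmetic,
\item[(A-2)] $\E A^\a=1$ and $\rho=\E A^\a\log A<\infty$,
\item[(A-3)] $\E A^{\a+\eps}<\infty$ for some $\eps>0$, and $Z$ is strongly non-lattice, that is, $\limsup_{|t|\to\infty}|\E e^{itZ}|<1$.
\end{itemize}

Suppose that $\E A^\a=1$. Then $\E A^p<1$ for $0<p<\a$, so $u$ is automatically finite. Moreover $H(\dd z)=e^{\a z}U(\dd z)$. With $k(y)=y^{-\a}u(y)$ we have
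\begin{equation}\label{k}
k(e^{-s})=\int_{(s,\infty)}e^{-\a(z-s)}H(\dd z),\qquad \gamma(x)=x^\a G(x)=\E[B^\a k(B/x);B>0].
\end{equation}
Lemma \ref{exc} with $F(x)=x^{-\a}$ gives $\pi(y)\leq y^\a$, so $k$ is bounded by \eqref{Uloc}.

Under (A-2), Blackwell's theorem \cite{Black53} or its arithmetic version shows that $H((t,t+a])\geq1$ for some $a$ and all large $t$. Hence \eqref{Uloc} yields
\begin{equation}\label{cramer}
c^{-1}\min\{y,1\}^\a\leq\pi(y)\leq u(y)\leq cy^\a,\qquad y>0.
\end{equation}
If (A-1) also holds, the Key Renewal Theorem gives $k(y)\to1/(\a\rho)$ as $y\downarrow0$.

Under (A-2) and (A-3), put
\[
c_0=\frac{\E Z^2}{2\rho^2}=\frac{\E A^\a\log^2A}{2\rho^2},\qquad r(z)=H((-\infty,z])-\Big(\frac z\rho+c_0\Big)\Ind_{z\geq0}.
\]
Then, for every sufficiently small $\delta\in(0,\a)$,
\begin{equation}\label{stone}
|r(z)|\leq ce^{-\delta|z|},\qquad z\in\R.
\end{equation}
For $z\geq0$ this is Stone's theorem \cite{Stone65}. For $z<0$ it follows from \eqref{Uloc}.

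\section{Renewal Theorems}

The first theorem describes when the integral \eqref{gamma} behaves as if $H$ were a multiple of Lebesgue measure on the half-line.

\begin{theorem}\label{ren1}
Assume {\rm(A-1)}, {\rm(A-2)} and $\E B_+^\a=\infty$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Lt\in R(0)$,
\item[\rm(b)] $\gamma(x)\sim\Lt(x)/\rho$,
\item[\rm(c)] $\limsup\rho\gamma(x)/\Lt(x)\leq1$,
\item[\rm(d)] $\gamma\in R(0)$.
\end{itemize}
\end{theorem}

The second one sharpens \cite[Theorem 3.3]{DK18} in the present setting.

\begin{theorem}\label{ren2}
Assume {\rm(A-2)} and {\rm(A-3)}. For every sufficiently small $\delta>0$,
\begin{equation}\label{urate}
\Big|u(y)-\frac{y^\a}{\a\rho}\Big|\leq cy^{\a+\delta},\qquad y>0.
\end{equation}
If moreover $L\in R(0)$, then $\gamma(x)=\Lt(x)/\rho+(c_0+o(1))L(x)$.
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\section{Tails of the supremum and of related recursions}

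\subsection{Notation and assumptions}
We consider real random variables $X,Y$ and $V,D\geq0$ such that $X$ is independent of $(A,B,V,D)$, $Y\stackrel d=X$, and a.s.
\begin{equation}\label{Psi}
\max\{AX-D,\ B-V(1+|X|)\}\leq Y\leq AX_++B_++V.
\end{equation}
We write $T(x)=\P(X>x)$. In applications $Y=\Psi(X)$. Examples are:
\begin{itemize}
\item $X=R$ and $Y=\max\{AR,B\}$, with $V=D=0$;
\item $Y=AX+B$, with $V=A$ and $D=B_-$;
\item $\max\{AX,B+C_1\}\leq Y\leq AX+B+C_2$, as in the conjecture of \cite{DK18}, with $V=|C_1|+|C_2|$ and $D=0$;
\item the modulus of a solution of $X\stackrel d=AX+B$ with signed $A$. Here \eqref{Psi} holds with $(|A|,|B|)$ in place of $(A,B)$, $V=|A|$ and $D=|B|$.
\end{itemize}
At first order we assume:
\begin{itemize}
\item[(D)] either $G_D(x)=O(G(x))$, or (A-2) holds and $\E(1+A^\a)\log_+D<\infty$.
\end{itemize}
Under (A-2), it suffices that $\E D^\eps<\infty$ for some $\eps>0$. Indeed, $A^\a\log_+D\leq qA^\a\log_+A+D^{\a/q}\log_+D$ for every $q>0$.

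\subsection{First order asymptotics}
The relevant condition is
\begin{equation}\label{dom}
G_1(x)=o(G(x)).
\end{equation}

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(i)] Condition \eqref{dom} implies $\P(R>x)\sim G(x)$. If $\P(A>0,B>0)>0$, the converse holds too.
\item[\rm(ii)] Assume \eqref{Psi}, \eqref{dom}, {\rm(D)} and $G_V(x)=o(G(x))$. Then for every $\lambda>1$,
\begin{equation}\label{sandwich}
(1+o(1))G(\lambda x)\leq\P(X>x)\leq(1+o(1))G(x/\lambda).
\end{equation}
In particular, for $X\stackrel d=AX+B$ with $B\geq0$, condition \eqref{dom} alone implies \eqref{sandwich}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{first}
Under {\rm(A-2)}, condition \eqref{dom} is equivalent to $\E B_+^\a=\infty$. Assume in addition {\rm(A-1)}, $\E B_+^\a=\infty$, \eqref{Psi}, {\rm(D)} and $\E V^\a<\infty$. Then \eqref{sandwich} holds, and the following are equivalent:
\begin{itemize}
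\item[\rm(a)] $\Lt\in R(0)$,
\item[\rm(b)] $x^\a\P(X>x)\sim\Lt(x)/\rho$,
\item[\rm(c)] $x\mapsto\P(X>x)$ belongs to $R(-\a)$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) The tail of $B$ need not be regularly varying in (a). If $\P(B=2^{n/\a})=2^{-n}$ for $n\geq1$, then $x^\a\P(X>x)\sim\rho^{-1}\log_2x$.

(2) Theorem \ref{main} also applies when $\E A^\a=1$ and $\rho=\infty$. If $\liminf L(x)>0$, then $\gamma(x)\to\infty$ while $k$ is bounded, so \eqref{dom} holds. By \eqref{k} and Fatou's lemma, it also holds if $k$ is slowly varying at $0$ and $\E B_+^\a=\infty$.

(3) One cannot take $\lambda=1$ in \eqref{sandwich}. Let $A>0$ satisfy (A-2), let $\P(B=2^n)=c2^{-\beta n}$ for $n\geq1$ with $0<\beta<\a$, and let $X=\sum_n\Pi_{n-1}B_n$. Then $G(x)\leq cx^{-\beta}$ and $X>R$ a.s. Hence $\P(X>x)\geq\P(R\geq x)\sim G(x-)\geq G(x)+\P(B=x)$. Along $x=2^n$, the ratio $\P(B=x)/G(x)$ is bounded away from $0$.
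\end{remark}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Take $R$, $(A,B)$ and $(\Pi_n)$ independent. Since $R\stackrel d=\max\{AR,B\}$,
\[
\P(\Pi_nR>x)-\P(\Pi_{n+1}R>x)=\P(\Pi_nB>x\geq\Pi_nAR).
\]
Summing over $n$ gives
\[
\P(R>x)=\sum_{n\geq0}\P(\Pi_nB>x\geq\Pi_nAR)=G(x)-G_{\min\{AR,B\}}(x).
\]
If we intersect each event in the sum with $\{R\leq K\}$, where $K>0$, we obtain
\begin{equation}\label{Rbound}
\P(R\leq K)\big(G(x)-G_{KA}(x)\big)\leq\P(R>x)\leq G(x).
\end{equation}
Since $G_{KA}\leq c_KG_1$, sufficiency follows on letting $x\to\infty$ and then $K\to\infty$.

If $\P(A>0,B>0)>0$, then $\P(\min\{AR,B\}\geq b)>0$ for some $b>0$. Lemma \ref{exc} then gives $G_1\leq cG_{\min\{AR,B\}}$, which proves the converse.
\end{proof}

The lower bound in \eqref{Rbound} uses only (A-0) and $R<\infty$ a.s. Thus the finiteness of $G$ in (B-0) is equivalent to the finiteness of $R$.

For part (ii) we smooth $u$. Given $h\in(0,1]$, put $v(y)=h^{-1}\int_0^hu(ye^{-s})\dd s$. This function is nondecreasing, vanishes for $y\leq0$, and satisfies $u(e^{-h}y)\leq v(y)\leq u(y)$. It is locally absolutely continuous on $(0,\infty)$, and by \eqref{Uloc},
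\begin{equation}\label{vder}
yv'(y)=h^{-1}\big(u(y)-u(e^{-h}y)\big)\leq c_h\pi(y)\quad\text{for a.e. }y>0.
\end{equation}

\begin{lemma}\label{tele}
Let $X$ be independent of $A$, let $Y\stackrel d=X$, and put $\Delta=v(Y/x)-v(AX/x)$. If $\E\Delta_-<\infty$, then $T(e^hx)\leq\E\Delta\leq T(x)$.
\end{lemma}
\begin{proof}
Let $g(y)=h^{-1}\int_0^h\Ind_{y>e^s}\dd s$ and $v_N(y)=\sum_{n<N}\E g(\Pi_ny)$, so that $v_N\uparrow v$. With $(\Pi_n)$ independent of $X$,
\[
\E[v_N(Y/x)-v_N(AX/x)]=\E g(X/x)-\E g(\Pi_NX/x)\to\E g(X/x),\qquad N\to\infty.
\]
Each summand of $v_N$ is nondecreasing, so the positive and negative parts of the integrand increase to $\Delta_+$ and $\Delta_-$. Hence $\E\Delta=\E g(X/x)$.
\end{proof}

\begin{lemma}\label{small}
Let $W\geq0$, let $X$ be independent of $(A,W)$, and suppose that $T\leq F$ with $F$ excessive. Then for $M\geq2$ and $x>0$,
\[
\E\Big[v\Big(\frac{AX+W}x\Big)-v\Big(\frac{AX-W}x\Big);\,AX>MW\Big]\leq\frac{c_h}MF(x).
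\]
\end{lemma}
\begin{proof}
If $a>MW$, then $a\pm W\in(a/2,2a)$. By \eqref{vder},
\[
v\Big(\frac{a+W}x\Big)-v\Big(\frac{a-W}x\Big)\leq c_h\frac Wa\pi\Big(\frac{2a}x\Big)\leq c_h\int_{MW/2}^\infty\frac W{s^2}\,\Ind_{a>s}\,\pi\Big(\frac{4s}x\Big)\dd s,
\]
where the last step uses only the range $a/2<s<a$. Put $a=AX$ and condition on $(A,W)$. By Lemma \ref{exc}, $T(s/A)\pi(4s/x)\leq F(x/(4A))$. So the expectation is at most
\[
c_hM^{-1}\E F(x/(4A))\leq c_hM^{-1}F(x/4)\leq c_hM^{-1}F(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
It suffices to treat $\lambda=e^{2h}$ with $h\in(0,1]$.

\emph{Upper bound.} Let $W=B_++V$, so that $G_W=O(G)$ by \eqref{sum}. For i.i.d.\ copies $(A_n,W_n)$ of $(A,W)$, put $\bar X=\sum_{n\geq1}\Pi_{n-1}W_n$. The series converges a.s., because by \eqref{ulog}
\[
\E\sum_{n\geq1}\min\{\Pi_{n-1}W_n,1\}=\int_0^1G_W(s)\dd s<\infty.
\]
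Let $\bar T$ be the tail of $\bar X$. Iterating $Y_+\leq AX_++W$ shows that $X_+$ is stochastically dominated by $\Pi_NX_++\sum_{n\leq N}\Pi_{n-1}W_n$. Letting $N\to\infty$ gives $T\leq\bar T$.

Take $\bar X$ independent of $(A,B,V)$. Then $\bar X\stackrel d=A\bar X+W$, so $\bar T$ is excessive. By Lemma \ref{tele},
\[
\bar T(e^hx)\leq\E\big[v((A\bar X+W)/x)-v(A\bar X/x)\big].
\]
We estimate the right side on three events that cover the probability space.
\begin{itemize}
\item On $\{\bar X\leq K\}$ we have $A\bar X+W\leq\max\{e^hB_+,(KA+V)/(1-e^{-h})\}$. By \eqref{sum}, the contribution is at most
\[
G(e^{-h}x)+c_{h,K}(G_1(x)+G_V(x))=G(e^{-h}x)+o(G(x)).
\]
\item On $\{\bar X>K,\ A\bar X\leq MW\}$, independence bounds the contribution by $\bar T(K)G_{(M+1)W}(x)$. This is at most $c_M\bar T(K)G(x)$ for large $x$.
\item On $\{A\bar X>MW\}$, the contribution is at most $c_hM^{-1}\bar T(e^hx)$ by Lemmas \ref{small} and \ref{exc}.
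\end{itemize}
For large $M$ the last term can be absorbed into the left side, which gives
\[
\limsup\frac{\bar T(e^hx)}{G(e^{-h}x)}\leq\frac{1+c_M\bar T(K)}{1-c_h/M}.
\]
Let $K\to\infty$ and then $M\to\infty$. This proves the upper bound, and also that $\bar T=O(G)$.

\emph{Lower bound.} Let $\Delta$ be as in Lemma \ref{tele}. By \eqref{Psi},
\[
\Delta_-\leq\Theta:=v(AX/x)-v((AX-D)/x).
\]
We claim that
\begin{equation}\label{claim}
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\E[\Theta;X>K]}{G(x)}=0.
\end{equation}
By Lemma \ref{small} with $F=\bar T$, the event $\{AX>MD\}$ contributes at most $c_hG(x)/M$ for large $x$. Since $M$ is arbitrary, it remains to estimate, for fixed $M$,
\[
J=\E[v(AX/x);\,X>K,\ AX\leq MD].
\]
If $G_D=O(G)$, then $J\leq T(K)G_{MD}(x)\leq c_MT(K)G(x)$ for large $x$, which suffices.

In the other case of (D), \eqref{vder} gives
\[
v(AX/x)\Ind_{AX\leq MD}\leq u(K/x)+c_h\int_K^\infty\Ind_{s<AX,\ s<MD}\,\pi(s/x)\frac{\dd s}s .
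\]
By Lemma \ref{exc} and \eqref{cramer}, $T(s/A)\pi(s/x)\leq\bar T(x/A)\leq c(1+A^\a)\bar T(x)$. Conditioning on $(A,D)$, we get for large $x$
\[
J\leq c_KG_1(x)+c_hG(x)\,\E(1+A^\a)\log_+(MD/K).
\]
The last expectation tends to $0$ as $K\to\infty$. This proves \eqref{claim}.

Since $\Theta\leq u(KA/x)$ on $\{X\leq K\}$, we also see that $\E\Delta_-<\infty$ for large $x$. On $\{|X|\leq K\}$, \eqref{Psi} gives $B\leq\max\{e^hY_+,c_{h,K}V\}$, and therefore
\[
\Delta\geq u(e^{-2h}B/x)-u(c_{h,K}V/x)-u(KA/x).
\]
On $\{X<-K\}$ we have $\Delta\geq0$. Lemma \ref{tele} now yields
\[
T(x)\geq\P(|X|\leq K)G(e^{2h}x)-\E[\Theta;X>K]-o(G(x)).
\]
As $G(x)\leq c_hG(e^{2h}x)$, the lower bound follows from \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By \eqref{cramer}, $x^\a G_1(x)$ is bounded above and away from $0$ for $x\geq1$, and
\[
c^{-1}\E\min\{B_+,x\}^\a\leq x^\a G(x)\leq c\,\E B_+^\a,\qquad x^\a G_V(x)\leq c\,\E V^\a.
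\]
This proves the first assertion and, by Theorem \ref{main}, also \eqref{sandwich}.

If one of $T$ and $G$ belongs to $R(-\a)$, then letting $\lambda\downarrow1$ in \eqref{sandwich} gives $T\sim G$. So Theorem \ref{ren1} shows that (a) implies (b) and (c), and that (c) implies (a). Finally, (b) and \eqref{sandwich} give
\[
\gamma(x)\leq(1+o(1))x^\a T(x/\lambda)\leq(1+o(1))\lambda^\a\Lt(x)/\rho
\]
for every $\lambda>1$. This is condition (c) of Theorem \ref{ren1}, so (a) follows.
\end{proof}

\subsection{Second order asymptotics}

\begin{theorem}\label{second}
Assume {\rm(A-2)}, {\rm(A-3)}, $L\in R(0)$ and \eqref{Psi}, with $\E V^{\a+\eps}+\E D^\eps<\infty$ for some $\eps>0$. Then $\kappa=\E[Y_+^\a-(AX)_+^\a-B_+^\a]$ is finite, and
\[
x^\a\P(X>x)=\frac{\Lt(x)}\rho+\frac\kappa{\a\rho}+\Big(\frac{\E A^\a\log^2A}{2\rho^2}+o(1)\Big)L(x).
\]
For $X=R$ we have $\kappa=-\E\min\{AR,B\}_+^\a$.
\end{theorem}

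\begin{theorem}\label{nec}
Assume {\rm(A-1)} and {\rm(A-2)}. Suppose that for every $B\geq1$ independent of $A$, with $L\in R(0)$ and $\E B^\a=\infty$, there is a constant $c_B\in\R$ such that
\[
x^\a\P(R>x)=\Lt(x)/\rho+c_B+O(L(x)).
\]
Then {\rm(A-3)} holds.
\end{theorem}

\begin{remark}
Under (A-1) and (A-2), the expansion \eqref{DK2} therefore holds for all $B$ considered in \cite{DK18} if and only if (A-3) holds. This is a statement about the whole class of slowly varying $L$. We do not claim that (A-3) is necessary for each individual $L$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{second}]
Put $Y^*=\max\{AX,B\}_+$ and $Y_*=\min\{AX,B\}_+$. We first show that for small $\delta>0$,
\begin{equation}\label{mom}
\E\big|Y_+^b-(Y^*)^b\big|+\E Y_*^b<\infty,\qquad b\in\{\a,\a+\delta\}.
\end{equation}
We may use the same $\eps<\a$ in (A-3) and in the assumptions on $V$ and $D$. As in the proof of Theorem \ref{main}, $X_+$ is stochastically dominated by $\bar X$. For $0<q<\a$ we have $\E A^q<1$ and $\E(B_++V)^q<\infty$, so $\E X_+^q<\infty$. In the same way, $Y_-\leq AX_-+D$ gives $\E X_-^\eps<\infty$.

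Let $p=\min\{1,\eps^2/(\a+\eps)\}$. Choose $\delta\in(0,p)$ so small that \eqref{urate} holds and that, for both values of $b$,
\begin{equation}\label{holder}
\frac p{\a+\eps}+\frac{b-p}\a<1,\qquad\frac p\a+\frac{b-p}{\a+\eps}<1,\qquad\frac p\eps+\frac{b-p}{\a+\eps}<1.
\end{equation}
By \eqref{Psi}, $Y_+-Y^*\leq Y_*+V$. Also, $Y^*-Y_+$ is at most $D$ when $Y^*=AX$, and at most $V(1+|X|)$ when $Y^*=B$. Using $s^b-t^b\leq c(s-t)^ps^{b-p}$ for $0\leq t\leq s$, we find that $|Y_+^b-(Y^*)^b|+Y_*^b$ is at most
\[
c\Big[V^b+(B_+^p+V^p+D^p)(AX_+)^{b-p}+\big((AX_+)^p+V^p(1+|X|)^p\big)B_+^{b-p}\Big].
\]
In each product, the factor involving $X$ is integrable and independent of the rest. The rest is integrable by H\"older's inequality and \eqref{holder}. This proves \eqref{mom}. In particular, $\kappa=\E[Y_+^\a-(Y^*)^\a-Y_*^\a]$ is finite.

For $y\geq0$ write $v(y)=\theta_hy^\a/(\a\rho)+w(y)$, where $\theta_h=(1-e^{-\a h})/(\a h)=1+O(h)$. The equality in \eqref{vder} and \eqref{urate} give $|yw'(y)|\leq ch^{-1}y^{\a+\delta}$. Hence
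\[
|w(s)-w(t)|\leq ch^{-1}|s^{\a+\delta}-t^{\a+\delta}|,\qquad s,t\geq0,
\]
with $c$ independent of $h$. Moreover,
\[
\Delta=v(B/x)+\big[v(Y_+/x)-v(Y^*/x)-v(Y_*/x)\big].
\]
By \eqref{mom}, $\Delta$ is integrable and, uniformly in $x>0$ and $h\in(0,1]$,
\[
x^\a\E\Delta=x^\a\E v(B/x)+\frac\kappa{\a\rho}+O(h+h^{-1}x^{-\delta}).
\]
Note that $G(e^hx)\leq\E v(B/x)\leq G(x)$. Take $h=x^{-\delta/2}$ and apply Lemma \ref{tele} at the points $x$ and $e^{-h}x$. This gives
\[
x^\a G(e^hx)-cx^{-\delta/2}\leq x^\a T(x)-\frac\kappa{\a\rho}\leq x^\a G(e^{-h}x)+cx^{-\delta/2}.
\]
By Theorem \ref{ren2} and the uniform convergence theorem,
\[
x^\a G(e^{\pm h}x)=\Lt(x)/\rho+(c_0+o(1))L(x)+O(h\Lt(x)).
\]
Since $L$ and $\Lt$ are slowly varying, $x^{-\delta/2}(1+\Lt(x))=o(L(x))$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We use Baire's theorem to extend the assumed bound to certain polynomially decaying $L$, and then take Laplace transforms.

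\emph{Step 1.} Given a continuous $a\colon[0,\infty)\to[-\a/2,\a/2]$, let $B\geq1$ be independent of $A$, with
\[
L(e^t)=\ell_a(t):=\exp\int_0^ta(s)\dd s,\qquad t\geq0.
\]
This defines a law with $\P(B>x)\leq x^{-\a/2}$. Put
\[
f_a(t)=e^{\a t}\P(R>e^t),\qquad F_a(t)=f_a(t)-\Lt(e^t)/\rho.
\]
If $a_n\to a$ locally uniformly, then $F_{a_n}(t)\to F_a(t)$ for each $t$. Indeed, the laws of $B$ converge in total variation by Scheff\'e's lemma. In addition, $\P(\sup_{n>N}\Pi_{n-1}B_n>e^t)\leq\sum_{n\geq N}\E(e^{-t}\Pi_n)^{\a/2}$, which tends to $0$ uniformly in $a$.

Let $\mathcal C$ be the set of those $a$ that vanish at infinity. It is complete in the uniform metric, and $L\in R(0)$ for $a\in\mathcal C$. For $j\geq1$, let $\mathcal C_j$ be the set of $a\in\mathcal C$ such that
\begin{equation}\label{baire}
|F_a(t)-F_a(t')|\leq j(\ell_a(t)+\ell_a(t')),\qquad t,t'\geq j,
\end{equation}
and let $\mathcal C_j'=\{a\in\mathcal C:\int_0^\infty\ell_a\leq j\}$. These sets are closed, and by assumption they cover $\mathcal C$. Compactly supported functions are dense in $\mathcal C$ and lie in no $\mathcal C_j'$. By Baire's theorem, some $\mathcal C_j$ therefore contains a ball of $\mathcal C$ with radius $\eta<\a/2$ and a compactly supported centre $a_0$.

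\emph{Step 2.} Let $\delta\in(0,\eta/2)$ and $\omega\in\R$ be arbitrary. Choose $b\in(0,1)$ so small that
\[
a_1(t)=-\delta+\frac{\dd}{\dd t}\log(1+b\cos\omega t)
\]
satisfies $\sup|a_1|<\eta$. Put $a=a_0+\chi a_1$, where $\chi$ is continuous with values in $[0,1]$, vanishes on the support of $a_0$, and equals $1$ near infinity. Then $a$ is a locally uniform limit of elements of the ball, so it satisfies \eqref{baire}.

For large $t$ we have $\ell_a(t)=c_1e^{-\delta t}(1+b\cos\omega t)$ with $c_1>0$. Hence $F_a(t)$ and $\Lt(e^t)$ both converge at rate $O(e^{-\delta t})$, and for some constant $c_2$,
\begin{equation}\label{frate}
f(t):=f_a(t)=c_2+O(e^{-\delta t}),\qquad t\to\infty.
\end{equation}
In particular, $e^{\a t}\P(AR>e^t)=\E f(t-Z)$ is bounded. Therefore, as $t\to\infty$,
\begin{align*}
\psi(t)&:=f(t)-\E f(t-Z)=L(e^t)\P(AR\leq e^t)\\
&\phantom{:}=c_1e^{-\delta t}(1+b\cos\omega t)+O(e^{-(\a+\delta)t}).
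\end{align*}
Both $f(t)$ and $\psi(t)$ lie in $[0,e^{\a t}]$. Write $\hat f(\theta)=\int_\R e^{\theta t}f(t)\dd t$, define $\hat\psi$ likewise, and put $\varphi(\theta)=\E e^{\theta Z}$. Then
\begin{equation}\label{lap}
(1-\varphi(\theta))\hat f(\theta)=\hat\psi(\theta),\qquad-\a<\operatorname{Re}\theta<0.
\end{equation}
The functions $\hat\psi(\theta)$ and $\hat f(\theta)+c_2/\theta$ extend holomorphically to $-\a<\operatorname{Re}\theta<\delta$.

\emph{Step 3.} By \eqref{lap}, $\varphi=1-\hat\psi/\hat f$ extends meromorphically to a neighbourhood of $0$. It is bounded as $\theta\uparrow0$, so the extension is holomorphic at $0$. The same is then true of $\E[e^{\theta Z};Z>0]$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid41}. Hence $\E A^{\a+\eps}=\E e^{\eps Z}<\infty$ for some $\eps>0$.

\emph{Step 4.} Suppose that $Z$ is not strongly non-lattice. Then there are $t_n$ such that $\omega_n=t_{n+1}-t_n\to\infty$ and $\varphi(it_n)\to\zeta$ with $|\zeta|=1$. Thus $e^{it_nZ}\to\zeta$ in $L^2$, and $e^{i\omega_nZ}\to1$ in probability. By dominated convergence, $\varphi(\theta+i\omega_n)\to\varphi(\theta)$ uniformly near $\theta=0$. By Hurwitz's theorem, $1-\varphi$ has zeros $\theta_n+i\omega_n$ with $\theta_n\to0$.

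There are no zeros with $-\a<\operatorname{Re}\theta<0$, because $|\varphi(\theta)|\leq\E A^{\a+\operatorname{Re}\theta}<1$ there. By (A-1), the only zero on the imaginary axis is $0$. So there is a zero $\delta+i\omega$ with $0<\delta<\min\{\eta/2,\eps\}$ and $\omega\neq0$.

Apply Step 2 with this $\delta$ and $\omega$. Identity \eqref{lap} extends to $\theta=\delta-s+i\omega$ for small $s>0$. As $s\downarrow0$, we have $1-\varphi(\theta)=O(s)$, and $\hat f(\theta)=O(1/s)$ by \eqref{frate}. The left side of \eqref{lap} is therefore bounded. However, $\hat\psi(\theta)=c_1b/(2s)+O(1)$, which is a contradiction.
\end{proof}

\section{Proofs of the renewal theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ren1}]
By \eqref{ulog}, $u(y)\leq c(1+\log_+y)$. Suppose that $L=o(\ell)$ for some $\ell\in R(0)$. Then for each fixed $\eta\in(0,1]$, Karamata's theorem gives
\begin{equation}\label{big}
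x^\a\E[u(B/x);B>\eta x]\leq cx^\a\Big(\P(B>\eta x)+\int_x^\infty\P(B>s)\frac{\dd s}s\Big)=o(\ell(x)).
\end{equation}

(a)$\Rightarrow$(b). By \eqref{sv}, we may use \eqref{big} with $\ell=\Lt$. So \eqref{k} becomes
\[
\gamma(x)=\E[B^\a k(B/x);0<B\leq\eta x]+o(\Lt(x)).
\]
Moreover, $\E[B^\a;0<B\leq\eta x]=\a\Lt(\eta x)-L(\eta x)\sim\a\Lt(x)$. Since $k(0+)=1/(\a\rho)$, letting $\eta\downarrow0$ proves (b). Clearly (b) implies (c), and (a) together with (b) implies (d).

(d)$\Rightarrow$(a). We have $\gamma(x)=L(x)+\E[A^\a\gamma(x/A);A>0]$. Divide by $\gamma(x)$. Fatou's lemma and $\E A^\a=1$ give $L=o(\gamma)$. Now \eqref{big} with $\ell=\gamma$, together with the boundedness of $k$, yields $\gamma\leq c\Lt+o(\gamma)$. Thus $L=o(\Lt)$, and (a) follows from \eqref{sv}.

(c)$\Rightarrow$(a). Let $(S_n)$ be the random walk with step $Z$, and let $\nu=\inf\{n:S_n>0\}$. Then $\E\nu<\infty$ and $\E S_\nu=\rho\E\nu$. We use Blackwell's factorization $H=H^-\ast H^>$ \cite{Black53}. Here $H^-=\E\sum_{n<\nu}\delta_{S_n}$ is a measure of mass $\E\nu$ on $(-\infty,0]$, and $H^>$ is the renewal measure of $S_\nu$.

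Let $\xi>0$ have the stationary delay density $\P(S_\nu>s)/\E S_\nu$. The convolution of its law with $H^>$ has constant density $1/\E S_\nu$ on $(0,\infty)$. Its convolution with $H$ therefore has density $1/\rho$ on $(0,\infty)$. It follows that
\[
\E\gamma(xe^{-\xi})\geq\frac1\rho\int_0^\infty L(xe^{-z})\dd z=\frac{\Lt(x)}\rho .
\]
By \eqref{ulog}, $\gamma$ is bounded on bounded subsets of $(0,\infty)$. So (c) gives $\rho\gamma\leq(1+\eta)\Lt+c_\eta$ for every $\eta>0$. Choose $s>0$ with $p=\P(\xi>s)>0$. Then
\[
\Lt(x)\leq(1+\eta)\big((1-p)\Lt(x)+p\Lt(xe^{-s})\big)+c_\eta .
\]
Since $\Lt(x)\to\infty$ and $\eta$ is arbitrary, $\Lt(xe^{-s})/\Lt(x)\to1$. As $\Lt$ is monotone, it is slowly varying.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ren2}]
Insert the definition of $r$ into \eqref{k} and integrate by parts. This gives
\begin{equation}\label{kexp}
k(e^{-s})=\frac{\min\{1,e^{\a s}\}}{\a\rho}+c_0e^{\a s}\Ind_{s<0}+q(s),
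\end{equation}
where
\[
q(s)=\a\int_0^\infty e^{-\a t}\big(r(s+t)-r(s)\big)\dd t.
\]
The function $q$ is continuous outside a countable set. By \eqref{stone} we have $|q(s)|\leq ce^{-\delta|s|}$, and by Fubini's theorem $\int_\R q(s)\dd s=0$. The bound on $q$ proves \eqref{urate} for $y\leq1$. For $y>1$, \eqref{urate} follows from \eqref{cramer}.

Now put $s=\log(x/B)$ in \eqref{kexp}, multiply by $B^\a$, and integrate over $\{B>0\}$. We obtain
\[
\gamma(x)=\frac{\Lt(x)}\rho+c_0L(x)+L(x)\int_\R q(s)m_x(\dd s),
\]
where
\[
m_x(\dd s)=e^{-\a s}\,\frac{\P(B>0,\ \log(x/B)\in\dd s)}{\P(B>x)} .
\]
Since $\P(B>xe^{-s})/\P(B>x)\to e^{\a s}$, the measures $m_x$ converge vaguely to $\a\,\dd s$. The function $L$ is bounded on bounded sets, so Potter's bounds give, for large $x$ and all integers $j$,
\[
m_x([j,j+1))\leq e^\a\frac{L(xe^{-j-1})}{L(x)}\leq ce^{\delta|j|/2}.
\]
The integrals of $|q|$ against $m_x$ over $\{|s|>N\}$ are therefore uniformly small for large $N$. Hence $\int q\,\dd m_x\to\a\int_\R q(s)\dd s=0$, which completes the proof.
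\end{proof}

\end{document}
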